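# BIRTH OF THE SPIN–ORBIT RESONANCES OF ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The strength of a $p:q$ spin–orbit resonance is governed, for small oblateness, by one function of the orbital eccentricity. We prove that for every $p/q\neq0$ this function has finitely many zeros in $(0,1)$, and that all of them are transcendental. Hence at any algebraic eccentricity in $(0,1)$, however small, every such resonance appears at the lowest possible order of perturbation theory. For each resonance we then obtain the number and stability of the periodic orbits, the sharp threshold for their survival under tidal friction, and the exact asymptotics of the radius of convergence of the perturbation series at neighbouring frequencies. The non–vanishing is proved by means of Siegel's $E$–functions.

## §1. INTRODUCTION

A satellite on a Keplerian ellipse is in a $p:q$ spin–orbit resonance when it turns $p$ times about its spin axis during $q$ revolutions (Goldreich and Peale 1966). The Moon (1:1) and Mercury (3:2) are the standard examples. The simplest model of the phenomenon, recalled in §2, depends on an oblateness parameter $\varepsilon$ and on the eccentricity $e$.

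Celletti and Chierchia (1999) expanded the periodic orbit of frequency $p/q$ in powers of $\varepsilon$ and estimated its radius of convergence $\rho$ numerically, for a truncation of the model. In their graphs a resonance is revealed by very small values of $\rho$ at nearby frequencies; we call this a *dip*. For $e=0.001$ they found one marked resonance, the 1:1. The 3:2, 1:2, 2:1, 5:4 and 7:4 resonances emerged as $e$ was raised to $0.2$. Here we replace this picture by a theorem covering every resonance with $p\neq0$ of the untruncated model.

Rigorous results are mostly concerned with low orders. Stable periodic orbits for the main resonances were constructed by Celletti and Chierchia (1998). With weak friction, Biasco and Chierchia (2009) gave existence conditions for $q=1,2,4$, which Antognini (2014) verified under explicit bounds on the parameters. The 1:1 and 3:2 resonances were treated at physical parameter values by Antognini, Biasco and Chierchia (2014). For general $q$ the problem reduces to a scalar equation (Gentile, Bartuccelli and Deane 2007, Bartuccelli, Deane and Gentile 2012; see also Xu, Si and Si 2024, which we have not been able to consult). Sadov (1998) studied the leading coefficient numerically and asymptotically. The difficulty is to show that this coefficient, in general an infinite sum with terms of both signs, is not zero. We know of no earlier result of this kind for general $q$.

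Write $\omega=p/q$ and $2\omega=m/n$ in lowest terms. In §3 we define the coefficient $A_\omega(e)$, which appears at order $\varepsilon^n$. In §4 we prove the central result:
$$A_\omega(e)\neq0\qquad\text{for every rational }\omega\ne0\text{ and every algebraic }e\in(0,1).$$
It is an analogue of Siegel's theorem (1929) on the zeros of Bessel functions, and it relies on a theorem of André (2000) and Beukers (2006). In §5 we deduce the existence of the periodic orbits and their threshold under friction. In §6 we find the profile of each dip,
$$\rho(\omega',e)\sim\left(\frac{2n\lambda_*}{|A_\omega(e)|}\right)^{1/n}|\omega'-\omega|^{2/n},\qquad\lambda_*\approx0.8275,$$
along sequences such as $\omega'=\omega\pm1/N$. The scaling exponent and the pendulum limit behind this formula are known for the standard map with complex rotation numbers (Berretti and Marmi 1994, Berretti and Gentile 1999). The results are collected and discussed in §7.

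## §2. THE SPIN–ORBIT MODEL

The satellite is a rigid triaxial body. Its centre of mass follows a fixed ellipse, and it spins about its shortest axis, which is normal to the orbit. The semimajor axis and the mean motion are set equal to one. The angle $x$ between the longest axis and the periapsis line satisfies
$$\ddot x+\varepsilon\,r^{-3}\sin(2x-2f)=0.\tag{2.1}$$
The radius $r$ and the true anomaly $f$ are given in terms of the eccentric anomaly $E$ by
$$t=E-e\sin E,\qquad r=1-e\cos E,\qquad r\,\mathrm e^{if}=\cos E-e+i\sqrt{1-e^2}\,\sin E .$$
An upright $\mathrm e$ always denotes the exponential. We shall also consider the model with linear tidal friction,
$$\ddot x+\eta(\dot x-\Omega)+\varepsilon\,r^{-3}\sin(2x-2f)=0,\tag{2.2}$$
where $\eta\geq0$ and $\Omega$ are constants.

Put
$$g(t)=r^{-3}\mathrm e^{-2if}=\sum_{j\in\mathbf Z}W_j(e)\,\mathrm e^{-ijt}.$$
The coefficients $W_j$ are real. In the variables $X=2x$, $Y=\dot X$, equation (2.1) has Hamiltonian
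$$H=\tfrac12Y^2-2\varepsilon\sum_jW_j\cos(X-jt).\tag{2.3}$$

A *$p:q$ periodic orbit* is a solution with $x(t+2\pi q)=x(t)+2\pi p$. Here $p\neq0$ and $q\geq1$ are coprime, and negative $p$ is allowed. Throughout,
$$\omega=\frac pq,\qquad\nu=2\omega=\frac mn\quad(\gcd(m,n)=1,\ n\geq1),\qquad k=m-2n .$$
Thus $n=q$ for odd $q$, and $n=q/2$ for even $q$.

Finally, write $e=2\beta/(1+\beta^2)$ with $0<\beta<1$, and set $s=\mathrm e^{iE}$ and $E_*=i\log(1/\beta)$. Then
$$r=\frac{(1-\beta s)(1-\beta/s)}{1+\beta^2},\qquad r\,\mathrm e^{if}=\frac{s(1-\beta/s)^2}{1+\beta^2}.$$
Since $dt=r\,dE$, we get $g\,dt=R(E)\,dE$, where
$$R(E)=\frac{(1+\beta^2)^2}{s^2(1-\beta/s)^4}=\frac1{4e^2\sin^4\frac{E-E_*}2}.\tag{2.4}$$
At the pole, $e\cos E_*=1$ and $e\sin E_*=i\sqrt{1-e^2}$.

## §3. PERTURBATION SERIES AND THE RESONANT COEFFICIENT

The series of Celletti and Chierchia, written as a function of time, is
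$$x(t)=\omega t+\sum_{j\geq1}\varepsilon^ju_j(t),\qquad u_j\text{ odd and }2\pi q\text{–periodic}.\tag{3.1}$$
At each order $\ddot u_j$ equals a known odd periodic function, so $u_j$ exists and is unique. Since all the $u_j$ vanish at $t=0$, we use the supremum norm rather than the value at one point, and set
$$\rho(\omega,e)=\Big(\limsup_{j\to\infty}\|u_j\|_\infty^{1/j}\Big)^{-1}.$$

The strength of the resonance is obtained by keeping, at each order, only the highest harmonic in $X$. This is the device that leads from the standard map to the semistandard map (Greene and Percival 1981). Let $\mu=\mathrm e^{2\pi i\nu}$, a primitive $n$–th root of unity, and let $\gamma$ be a smooth function with $\gamma(t+2\pi)=\mu\gamma(t)$. Define recursively
$$\begin{aligned}&b_a=\gamma\cdot[\varepsilon^{a-1}]\exp\Big(\sum_{1\le l<a}\varepsilon^lv_l\Big)&&(1\leq a\leq n),\\&-\ddot v_a=b_a,\qquad v_a(t+2\pi)=\mu^av_a(t)&&(1\leq a<n),\end{aligned}\tag{3.2}$$
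where $[\varepsilon^j]$ extracts a Taylor coefficient. Each $v_a$ exists and is unique because $\mu^a\neq1$. The function $b_n$ is $2\pi$–periodic, and we denote its mean by $\mathcal A[\gamma]$. The *resonant coefficient* is
$$A_\omega(e)=\mathcal A[g\,\mathrm e^{i\nu t}].$$
For example,
$$A_\omega=W_m\quad(n=1),\qquad\quad A_\omega=\sum_j\frac{W_jW_{m-j}}{(j-\nu)^2}\quad(n=2).\tag{3.3}$$

By induction, $b_n$ is a finite sum of terms with positive rational coefficients. Each term is built from $n$ factors $\gamma$ by multiplications and by $n-1$ inversions of $-d^2/dt^2$. We use this structure twice.

**Lemma 1.** *As $e\to0$, $A_\omega(e)=e^{|k|}\big(a_\omega+O(e^2)\big)$. If $k\geq0$ then $a_\omega>0$. If $k=-1$ or $k=-2$ then $(-1)^ka_\omega>0$.*

*Proof.* Inverting $-d^2/dt^2$ multiplies Fourier coefficients by numbers $(a\nu-j)^{-2}\in(0,n^2]$. Therefore
$$A_\omega=\sum_{l_1+\dots+l_n=k}w(l_1,\dots,l_n)\,W_{2+l_1}\cdots W_{2+l_n},\tag{3.4}$$
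with weights $w$ that are positive, bounded and independent of $e$.

Put $\xi_\pm=\frac e2\mathrm e^{\mp it}$, $U=e/(2s)$ and $V=es/2$. Kepler's equation reads $U=\xi_+\mathrm e^{U-V}$, $V=\xi_-\mathrm e^{V-U}$, and
$$g\,\mathrm e^{2it}=\frac{(1+\beta^2)^3\,\mathrm e^{2U-2V}}{\big(1-(1+\beta^2)U\big)^5\big(1-(1+\beta^2)V\big)}.$$
Since $\beta^2$ is holomorphic in $e^2=4\xi_+\xi_-$, this expression is holomorphic in $(\xi_+,\xi_-)$ near the origin. Hence $W_{2+l}=e^{|l|}(c_l+O(e^2))$, and $|W_{2+l}|\leq K(Ke)^{|l|}$ for small $e$ and some constant $K$.

Setting $\xi_-=0$ gives
$$\sum_{l\geq0}c_l(2\xi_+)^l=\frac{\mathrm e^{2U}}{(1-U)^5},\qquad U=\xi_+\mathrm e^U .$$
Thus $c_l>0$ for all $l\geq0$; the first values are $1,\frac72,\frac{17}2,\frac{845}{48}$. Setting $\xi_+=0$ gives $c_{-1}=-\frac12$ and $c_{-2}=0$.

In (3.4) we have $\sum|l_j|\geq|k|$, with equality only if all the nonzero $l_j$ have the sign of $k$. Otherwise $\sum|l_j|\geq|k|+2$. The claims follow; for $k=-2$ note that $\omega\neq0$ forces $n>1$. ∎

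**Lemma 2.** *There is a polynomial $P(\varpi;t_1,\dots,t_n)$ with algebraic coefficients, depending only on $\nu$, such that for all $\gamma$ and all real $t_0$*
$$2\pi\,\mathcal A[\gamma]=\int_{t_0<t_1<\dots<t_n<t_0+2\pi}P(\pi;t_1,\dots,t_n)\prod_{j=1}^n\gamma(t_j)\,dt_j .$$
*It is homogeneous of degree $n-1$ and invariant under a common translation of the $t_j$. Its coefficient of $\varpi^{n-1}$ is positive.*

*Proof.* Let $\chi=\mu^a$. On $[t_0,t_0+2\pi]$ the Green function of the problem for $v_a$ is
$$G_a(t,t')=\frac{2\pi}{|1-\chi|^2}+\frac{t'-t}{\chi-1}\cdot\begin{cases}1,&t<t',\\\chi,&t>t'.\end{cases}$$
Indeed, $\partial_tG_a$ jumps by $-1$ at $t=t'$, and the boundary conditions follow from $|1-\chi|^2=-(1-\chi)^2/\chi$.

Thus $2\pi\mathcal A[\gamma]$ is a positive rational combination of integrals over an $n$–cube, each containing $n$ factors $\gamma$ and $n-1$ Green functions. Split the cube into $n!$ simplices and relabel the variables. Every resulting term contributes positively to the coefficient of $\varpi^{n-1}$. ∎

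## §4. NON–VANISHING OF THE RESONANT COEFFICIENT

A series $F(\zeta)=\sum F_N\zeta^N/N!$ with coefficients in a number field is an *$E$–function* if:

- it satisfies a nonzero linear differential equation with coefficients in $\overline{\mathbf Q}[\zeta]$;
- the conjugates of $F_N$, and a common denominator of $F_0,\dots,F_N$, grow at most exponentially in $N$.

We use the following result.

**Theorem of André and Beukers** (Beukers 2006, Theorem 2.5). *Let $F$ be an $E$–function and let $Ly=0$ be its differential equation of minimal order. If $F$ vanishes at a nonzero algebraic point, then all solutions of $Ly=0$ vanish at that point.*

We shall realize $A_\omega(e)$ as a value of an $E$–function. We then find a second solution of its minimal equation which is elementary and does not vanish at the point in question.

### The auxiliary function

Fix $e\in(0,1)$. For $\zeta\in\mathbf C$ define $\gamma_\zeta$ and $F$ by
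$$\gamma_\zeta\,dt=R(E)\,\mathrm e^{i\nu E+i\zeta\sin E}\,dE,\qquad F(\zeta)=\mathcal A[\gamma_\zeta].$$
The relation $t=t(E)=E-e\sin E$ is left unchanged. By (2.4),
$$F(-\nu e)=A_\omega(e).$$
By Lemma 2, for every real $E'$,
$$F(\zeta)=\frac1{2\pi}\int_{E'<E_1<\dots<E_n<E'+2\pi}P\big(\pi;t(E_1),\dots,t(E_n)\big)\prod_jR(E_j)\,\mathrm e^{i\nu E_j+i\zeta\sin E_j}\,dE_j .\tag{4.1}$$
Read as an iterated integral along a path from $E'$ to $E'+2\pi$, the right side is holomorphic in $E'$. So (4.1) holds for all such paths in the half–plane $\operatorname{Im}E<\operatorname{Im}E_*$.

**Lemma 3.** *If $e$ is algebraic, $F$ is an $E$–function.*

*Proof.* With $\partial=d/dE$, the recursion (3.2) reads $v_a=-\partial^{-1}\big(r\,\partial^{-1}(rb_a)\big)$, where $\partial^{-1}$ divides $s^{a\nu+j}$ by $i(a\nu+j)$. The value $F(\zeta)$ is the coefficient of $s^0$ in $rb_n$. The ingredients are
$$r=1-\frac e2(s+s^{-1}),\qquad r\gamma_\zeta=(1+\beta^2)^2s^{\nu-2}\,\mathrm e^{\zeta(s-1/s)/2}\sum_{l\geq0}\binom{l+3}3\beta^ls^{-l}.$$

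Differentiating $N$ times at $\zeta=0$ distributes $N$ factors $(s-1/s)/2$ among the $n$ copies of $r\gamma_\zeta$, in $n^N$ ways. The total power of $s$ must be zero, so only indices with $l_1+\dots+l_n\leq N+|m|$ contribute. Each term has $2n-2$ divisors, each equal to $1/n$ times a nonzero integer of size $O(N+1)$.

Hence $F^{(N)}(0)$ is a polynomial in $e$ and $\beta$ of degree $O(N+1)$ with rational coefficients. For a suitable integer $K$, the absolute values of these coefficients have sum at most $K^{N+1}$, and their denominators divide
$$K\,2^N\operatorname{lcm}\big(1,2,\dots,K(N+1)\big)^{2n-2}.$$
Since $\beta$ is algebraic and $\operatorname{lcm}(1,\dots,N)$ grows at most exponentially, the arithmetic conditions hold.

For the differential equation, take $E'=0$ in (4.1). Then $F$ is a linear combination of iterated integrals, in the variable $s$, of the functions
$$t^l\,R\,s^{\nu-1}\mathrm e^{\zeta(s-1/s)/2},\qquad t=-i\log s+\tfrac{ie}2(s-1/s).$$
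Their germs at $(s,\zeta)=(1,0)$ are D–finite: their partial derivatives span a finite–dimensional space over $\mathbf C(s,\zeta)$. Sums, products and primitives of D–finite germs are D–finite (Lipshitz 1989).

The combination with variable upper limit $s$ therefore satisfies a linear differential equation in $\zeta$ with coefficients in $\mathbf C[s,\zeta]$. We may assume that they are not all divisible by $s-1$. Continue once around the unit circle and put $s=1$. This gives a nonzero equation for $F$ over $\mathbf C[\zeta]$. Its numerical coefficients solve a linear system with algebraic entries, so they can be chosen algebraic. ∎

### An elementary solution

The integrand of (4.1) is a finite sum of products of meromorphic functions of one variable. Let $F_*(\zeta)$ be obtained from (4.1) by replacing each of the $n$ integrations by the residue at $E_*$. It is a polynomial in $\zeta$ times $\exp(in\zeta\sin E_*)$.

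To separate $F_*$ from $F$ we sort contributions by exponential growth. The operations below are concrete versions of the exponential torus and the Stokes maps of differential Galois theory (van der Put and Singer 2003). A decomposition in large sectors is also combined with Beukers' theorem, for another purpose, by Fischler and Rivoal (2026).

Let $c\in\mathbf C$ and $0<\vartheta<\pi$. We say that a function $G$ of $\zeta>0$ has *type* $(c,\vartheta)$ if:

- it extends holomorphically to the half–plane $\operatorname{Im}(\zeta\mathrm e^{i\vartheta})>0$;
- $\mathrm e^{-ic\zeta}G(\zeta)$ is polynomially bounded on $\operatorname{Im}(\zeta\mathrm e^{i\vartheta})\geq d$, for each $d>0$.

For fixed $\vartheta$, the numbers $c$ add under multiplication. By Cauchy's estimates, differential operators with polynomial coefficients preserve the type.

**Lemma 4.** *Let $G_1+\dots+G_N=0$, where $G_j$ has type $(c_j,\vartheta)$ and the numbers $h_j=\operatorname{Im}(c_j\mathrm e^{-i\vartheta})$ are distinct. Then every $G_j$ is zero.*

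*Proof.* On the line $\zeta=\mathrm e^{-i\vartheta}(\sigma+i)$, $\sigma\in\mathbf R$, the modulus of $\mathrm e^{ic_j\zeta}$ is a constant times $\mathrm e^{-h_j\sigma}$. Let $h_1$ be the smallest of the $h_j$. The relation shows that $\mathrm e^{-ic_1\zeta}G_1$ decays exponentially as $\sigma\to+\infty$.

Dividing by a power of $\zeta$, we obtain a bounded holomorphic function on $\operatorname{Im}(\zeta\mathrm e^{i\vartheta})\geq1$. The logarithm of its modulus on the boundary has integral $-\infty$ against $d\sigma/(1+\sigma^2)$. Such a function vanishes identically. So $G_1=0$, and we conclude by induction. ∎

**Lemma 5.** *If $L$ is a linear differential operator with polynomial coefficients and $LF=0$, then $LF_*=0$.*

*Proof.* It is enough to consider $\zeta>0$.

*Step 1: generating series.* Work in the algebra of polynomials in non–commuting letters $Z_0,\dots,Z_{n-1}$, modulo words of length greater than $n$. Let $M_a$ denote the part of degree $a$ of an element $M$. Let $\delta_\tau$ be the algebra homomorphism $M\mapsto\sum\tau^aM_a$. For a path $\Gamma$ put
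$$S_\Gamma=1+\sum_{a=1}^n\int_{E_1<\dots<E_a\text{ on }\Gamma}\alpha(E_1)\cdots\alpha(E_a),\qquad\alpha=\sum_{l=0}^{n-1}Z_l\,t(E)^lR(E)\,\mathrm e^{i\nu E+i\zeta\sin E}\,dE .$$
This series is invariant under homotopies that fix the ends and avoid the poles, and $S_{\Gamma\Gamma'}=S_\Gamma S_{\Gamma'}$ (Chen 1977).

Define a linear functional $\ell$ as follows. It vanishes on words of length less than $n$, and $\ell(Z_{l_1}\cdots Z_{l_n})$ is the coefficient of $t_1^{l_1}\cdots t_n^{l_n}$ in $P(\pi;t_1,\dots,t_n)/2\pi$. Then (4.1) says that $F=\ell(S_\Gamma)$.

*Step 2: the paths.* The map $w=\sin E$ sends each of the half–strips
$$\Pi_0=\{|\operatorname{Re}E|<\tfrac\pi2,\ \operatorname{Im}E>0\},\qquad\Pi_\pm=\{|\operatorname{Re}E\mp\pi|<\tfrac\pi2,\ \operatorname{Im}E<0\}$$
conformally onto the upper half–plane. The strips $\Pi_\pm$ touch $\Pi_0$ at $E=\pm\pi/2$, where $w=\pm1$. The only pole in the three strips is $E_*\in\Pi_0$, with image $w_*=i\sqrt{1-e^2}/e$.

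For $\zeta>0$ the form $\alpha$ decays exponentially as $w\to\infty$ in closed subsectors of the upper half–plane. Paths may therefore end at the point at infinity $\infty_j$ of $\Pi_j$, and the direction of approach in the $w$–plane does not matter. Consider three paths:

- $\Gamma_-$ goes from $\infty_-$ through $-\pi/2$ to $\infty_0$, on the left of $E_*$;
- $\Gamma_0$ starts and ends at $\infty_0$ and encircles $E_*$ counterclockwise;
- $\Gamma_+$ goes from $\infty_0$, on the right of $E_*$, through $\pi/2$ to $\infty_+$.

Write $B=S_{\Gamma_0}$ and $C=S_{\Gamma_+}$. Letting $E'\to-\pi-i\infty$ in (4.1), we get a path from $\infty_-$ to $\infty_+$ which passes below $E_*$. Hence
$$F=\ell(S_{\Gamma_-}BC).\tag{4.2}$$

*Step 3: the types.* Let $\vartheta_*=\arg(w_*-1)$, and choose
$$\pi/2<\vartheta_1<\vartheta_*<\vartheta_2<\pi .$$
The points $-a_-+a_0w_*+a_+$, for non–negative integers with $a_-+a_0+a_+=n$, are distinct. We choose $\vartheta_1$ and $\vartheta_2$ outside a finite set, so that Lemma 4 applies to these points.

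On a ray $w=c+\varrho\,\mathrm e^{i\vartheta}$, $\varrho\geq0$, we have
$$|\mathrm e^{i\zeta w}|=|\mathrm e^{ic\zeta}|\exp\big(-\varrho\operatorname{Im}(\zeta\mathrm e^{i\vartheta})\big).$$
The other factors of $\alpha$ grow at most polynomially in $w$ and are integrable at $w=\pm1$. So if a path lies over a ray issuing from $c=\pm1$ and missing $w_*$, the degree $a$ part of its series has type $(ac,\vartheta)$.

The same holds for $\Gamma_0$ with $c=w_*$. In that case we follow the ray in and out, and turn around $w_*$ on a circle whose radius is a small constant times $(1+|\zeta|)^{-1}$. This costs only a power of $|\zeta|$.

For both angles, $\Gamma_-$ can be placed over the ray from $-1$. The path from $\infty_0$ to $\infty_+$ over the ray from $1$ is homotopic to $\Gamma_+$ for $\vartheta_1$. For $\vartheta_2$ that ray has swept past $w_*$, and the path is homotopic to $\Gamma_0\Gamma_+$. Thus:

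- $(S_{\Gamma_-})_a$ has type $(-a,\vartheta_1)$;
- $B_a$ has both types $(aw_*,\vartheta_1)$ and $(aw_*,\vartheta_2)$;
- $C_a$ has type $(a,\vartheta_1)$;
- $(BC)_a$ has type $(a,\vartheta_2)$.

*Step 4: producing new solutions.* Let $\mathcal B$ be the multiplicative group generated by the elements $\delta_\tau B$, $\tau\in\mathbf C$. For $M\in\mathcal B$, the part $M_a$ has type $(aw_*,\vartheta_j)$ for $j=1,2$. Call $M$ *admissible* if $L\,\ell(MC)=0$.

Expand (4.2) according to the degrees of its three factors, apply $L$, and use Lemma 4 with $\vartheta_1$. The term with $a_+=n$ gives $L\,\ell(C)=0$. So $1$ is admissible.

Now let $M$ be admissible. Lemma 4 with $\vartheta_1$ shows that $L$ annihilates each $\ell(M_aC_{n-a})$. Consequently
$$\delta_\tau M\text{ is admissible for all }\tau,\qquad\text{and}\qquad L\,\ell(M)=0.\tag{4.3}$$
Writing instead $MC=(MB^{-1})(BC)$ and using $\vartheta_2$, we find in the same way that
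$$\delta_\tau(MB^{-1})\,B\text{ is admissible for all }\tau.\tag{4.4}$$

Apply (4.4) to the admissible element $\delta_{1/\tau}M$. It follows that $M\,\delta_\tau(B^{-1})\,B$ is admissible for every $\tau\neq0$. The dependence on $\tau$ is polynomial, so we may put $\tau=0$. Thus $MB$ is admissible.

By induction all the powers $B^j$, $j\ge0$, are admissible. By (4.3), $L$ annihilates
$$\ell(B^j)=\sum_{a=0}^n\binom ja\,\ell\big((B-1)^a\big)\qquad(j=0,1,2,\dots).$$
It therefore annihilates $\ell((B-1)^n)=\ell(B_1^n)$. Since $B_1=2\pi i\operatorname{Res}_{E_*}\alpha$, this function is $(2\pi i)^nF_*$. ∎

**Proposition 1.** *Let $\omega\neq0$ be rational. Then $A_\omega(e)\neq0$ for every algebraic $e\in(0,1)$, and $A_\omega$ has only finitely many zeros in $(0,1)$.*

*Proof.* Let $e$ be algebraic. We first evaluate $F_*$ at $\zeta=-\nu e$, where the exponentials in (4.1) become $\mathrm e^{i\nu t(E_j)}$. With $\sigma=E-E_*$ and $t_*=t(E_*)$,
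$$t-t_*=\sigma-\sin\sigma+i\sqrt{1-e^2}\,(1-\cos\sigma).$$
By (2.4), all the numbers
$$d_l=\operatorname{Res}_{\sigma=0}\,(t-t_*)^l\,\mathrm e^{i\nu(t-t_*)}R$$
are algebraic. The function $R$ is even in $\sigma$, with leading term $4e^{-2}\sigma^{-4}$. The first odd term of $\mathrm e^{i\nu(t-t_*)}$ is $i\nu\sigma^3/6$. Hence
$$d_0=\frac{2i\nu}{3e^2}\neq0 .$$

By Lemma 2 we may replace each $t_j$ by $t_j-t_*$ in $P$. Thus $2\pi\,\mathrm e^{-imt_*}F_*(-\nu e)$ is the value at $\pi$ of a polynomial of degree $n-1$ with algebraic coefficients. Its leading coefficient is a positive multiple of $d_0^n$. Since $\pi$ is transcendental,
$$F_*(-\nu e)\neq0 .$$

In particular $F\not\equiv0$, by Lemma 5 with $L=1$. By Lemma 5 again, $F_*$ solves the minimal equation of the $E$–function $F$. If $F$ vanished at the nonzero algebraic point $-\nu e$, the theorem of André and Beukers would force $F_*$ to vanish there. Hence $A_\omega(e)=F(-\nu e)\neq0$.

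Finally, put $\zeta=-\nu e$ in (4.1) and integrate along $\operatorname{Im}E=-1$. By the first expression in (2.4), the integrand is holomorphic in $\beta$ near the closed interval $[0,1]$. So is $A_\omega$. As it is not identically zero, it has finitely many zeros there. ∎

## §5. THE RESONANT PERIODIC ORBITS

The method of this section is classical averaging. We give the argument in order to identify the constants. The eccentricity and $\omega$ are fixed, and $A=A_\omega(e)$.

**Lemma 6.** *Fix $K>0$. For small complex $\varepsilon$ there is a holomorphic canonical change of variables $(X,Y)=(X',Y')+O(\varepsilon)$, defined for real $t$, $|\operatorname{Im}X'|<K$ and $Y'$ in a fixed neighbourhood of $\nu$, which transforms (2.3) into*
$$h(Y',\varepsilon)-\frac2n\,\varepsilon^n\,\tilde A(Y')\cos(nX'-mt)+O(\varepsilon^{n+1}).\tag{5.1}$$
*Here $h=\frac12Y'^2+O(\varepsilon)$ and $\tilde A(\nu)=A$. The change is real for real $\varepsilon$, is $2\pi$–periodic in $X'$ and $t$, and commutes with $(X,Y,t)\mapsto(-X,Y,-t)$.*

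*Proof.* Perform $n$ Lie transformations. At every stage the coefficient of $\varepsilon^a$ is analytic, even in $(X,t)$, and a trigonometric polynomial of degree at most $a$ in $X$. A harmonic $\cos(lX-jt)$ is removed by an odd generating function with divisor $lY-j$.

For $|l|\leq n$ and $|Y-\nu|<1/(2n^2)$, this divisor has modulus at least $1/(2n)$, unless $(l,j)$ is $(0,0)$ or $\pm(n,m)$. This gives (5.1) and the stated symmetries.

It remains to compute $\tilde A(\nu)$. Let $Y_*=\nu+O(\varepsilon)$ solve $\partial_Yh(Y_*,\varepsilon)=\nu$. On bounded time intervals, the solution with $X'(0)=\xi$ and $Y'(0)=Y_*$ satisfies
$$X'=\xi+\nu t+O(\varepsilon^n),\qquad Y'=Y_*-2\varepsilon^n\tilde A(\nu)\,t\sin n\xi+O(\varepsilon^{n+1}).$$
In the original variables this yields
$$X=\xi+\nu t+\sum_{1\le a<n}\varepsilon^aX_a+O(\varepsilon^n),\qquad Y(2\pi n)-Y(0)=-4\pi n\,\varepsilon^n\tilde A(\nu)\sin n\xi+O(\varepsilon^{n+1}).$$
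Each $X_a$ is a trigonometric polynomial of degree at most $a$ in $\xi+\nu t$, with coefficients $2\pi$–periodic in $t$.

Now compare the coefficients of $\varepsilon^a\mathrm e^{ia\xi}$ in
$$\ddot X=i\varepsilon\big(g\,\mathrm e^{iX}-\bar g\,\mathrm e^{-iX}\big).$$
The term with $\bar g$ does not contribute. By induction the coefficient of $\mathrm e^{ia\xi}$ in $iX_a$ is the function $v_a$ of (3.2), and the coefficient of $\varepsilon^n\mathrm e^{in\xi}$ in $\ddot X$ is $ib_n$. Integrating over $[0,2\pi n]$ gives $\tilde A(\nu)=A$. ∎

We count orbits up to the symmetries $t\mapsto t+2\pi$ and $x\mapsto x+\pi$.

**Proposition 2.** *Suppose $A\neq0$, and let $\Omega\neq\omega$. There are $\varepsilon_0,\eta_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$.*

*(i) Equation (2.1) has exactly two $p:q$ periodic orbits. One is hyperbolic. The other is elliptic, with libration frequency $\sqrt{2n|A|\varepsilon^n}\,(1+O(\varepsilon))$.*

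*(ii) For $0<\eta<\eta_0$, equation (2.2) has a $p:q$ periodic orbit if and only if $\eta\leq\eta_*(\varepsilon)$, where*
$$\eta_*(\varepsilon)=\frac{|A|\,\varepsilon^n}{|\Omega-\omega|}\,(1+O(\varepsilon)).$$
*For $0<\eta\leq\eta_*/2$ there are exactly two, one asymptotically stable and one of saddle type.*

*Proof.* On a $p:q$ orbit $Y$ takes the value $\nu$, so $Y=\nu+O(\varepsilon+\eta)$ throughout, and Lemma 6 applies. Put $\xi=X'-\nu t$, $I=Y'-Y_*$, $\Delta=\varepsilon^n+\eta$ and $T=2\pi q$. The $p:q$ orbits are the fixed points of the time–$T$ map. By (5.1), with the friction term added, this map is
$$\begin{aligned}\xi_1&=\xi+TI\,(1+O(\varepsilon))+O(\Delta),\\I_1&=I+2T\big(\eta(\Omega-\omega)-\varepsilon^nA\sin n\xi\big)+O\big(\Delta(|I|+\varepsilon+\eta)\big).\end{aligned}$$
These estimates hold, with moduli, for complex values of the variables and parameters, so they can be differentiated.

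The equation $\xi_1=\xi$ determines $I=O(\Delta)$ uniquely. The remaining equation is
$$\eta(\Omega-\omega)=\varepsilon^nA\sin n\xi+O\big(\Delta(\varepsilon+\eta)\big).$$
It forces $\eta=O(\varepsilon^n)$. By the implicit function theorem it is then equivalent to
$$\eta=\varepsilon^n\Big(\frac{A\sin n\xi}{\Omega-\omega}+O(\varepsilon)\Big),$$
with a remainder that depends only on $(\xi,\varepsilon)$ and is small in $C^1$.

The range of the right side is an interval containing $0$, and its upper end is $\eta_*$. For $0\leq\eta\leq\eta_*/2$ there are $2n$ solutions $\xi$ modulo $2\pi$, with $n$ for each sign of $A\cos n\xi$. The shift $t\mapsto t+2\pi$ adds $2\pi m/n+O(\varepsilon)$ to $\xi$, so it permutes each group cyclically.

The Jacobian matrix $\mathcal J$ at a fixed point has eigenvalues near $1$, and
$$\det\mathcal J=\mathrm e^{-\eta T},\qquad\det(\mathcal J-1)=2nT^2\varepsilon^n\big(A\cos n\xi+O(\varepsilon)\big).$$
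If $A\cos n\xi<0$, the eigenvalues are real and lie on opposite sides of $1$. If $A\cos n\xi>0$, they are non–real or lie on the same side of $1$. In this second case they are inside the unit circle for $\eta>0$. For $\eta=0$ they equal $\mathrm e^{\pm i\sigma T}$ with $2-2\cos\sigma T=\det(\mathcal J-1)$, which gives the libration frequency $\sigma$. ∎

## §6. THE RADIUS OF CONVERGENCE

Near a resonance the problem reduces to the pendulum equation
$$\varphi''+\lambda\sin\varphi=0,\tag{6.1}$$
with complex $\lambda$ and real independent variable $\theta$. Define
$$\Psi(\tau)=\prod_{j\geq1}\Big(\frac{1+\tau^{4j-2}}{1-\tau^{4j}}\Big)^4,\qquad\lambda_*=\max_{0<\tau<1}\frac{4\tau}{\Psi(\tau)}\approx0.8275 .$$
Fix an integer $J\neq0$. Let $D(\lambda,y)=\varphi(\pi J)-\pi J$, where $\varphi$ solves (6.1) with $\varphi(0)=0$ and $\varphi'(0)=y$. The function $D$ is holomorphic on the open set where this solution exists up to $\theta=\pi J$.

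**Lemma 7.** *On $|\lambda|<\lambda_*$ there is a holomorphic branch $y(\lambda)$ of simple zeros of $D(\lambda,\cdot)$, with $y(0)=1$. It continues as a branch of simple zeros around every sufficiently small circle centred at $i\lambda_*$, and it changes value after one turn.*

*Proof.* The Fourier series of Jacobi's amplitude (Whittaker and Watson 1927, Chapters 21–22) shows that
$$\varphi(\theta;\kappa)=\theta+4\sum_{j\geq1}\frac{\kappa^j\sin j\theta}{j(1+\kappa^{2j})}$$
solves (6.1) with
$$\lambda=\Lambda(\kappa)=4\kappa\prod_{j\geq1}\Big(\frac{1-\kappa^{4j}}{1-\kappa^{4j-2}}\Big)^4 .$$
This holds for a real nome $\kappa\in(0,1)$, and hence for all $|\kappa|<1$. Clearly $\varphi(\pi J)=\pi J$. Moreover $\varphi'(\pi J)$ is the square of one of Jacobi's theta constants $\vartheta_3,\vartheta_4$, and these have no zeros in $|\kappa|<1$.

Direct differentiation shows that
$$\psi=2\Lambda\,\partial_\kappa\varphi-\frac{d\Lambda}{d\kappa}\,\theta\,\varphi'$$
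solves $\psi''+\Lambda\cos\varphi\cdot\psi=0$, with $\psi(0)=0$. If $d\Lambda/d\kappa\neq0$, then $\psi(\pi J)\neq0$. In that case $\psi'(0)\neq0$, and $\partial_yD=\psi(\pi J)/\psi'(0)\neq0$.

It remains to invert $\Lambda$. With $\kappa=i\tau$ and $\lambda=4iu$, the equation $\lambda=\Lambda(\kappa)$ becomes $\tau=u\Psi(\tau)$. The series $\Psi$ has non–negative coefficients and tends to infinity as $\tau\to1$. Thus $\tau\Psi'/\Psi$ increases from $0$ to $\infty$ on $(0,1)$, with positive derivative. So $\tau/\Psi$ has a single critical point $\tau_*$ there, a non–degenerate maximum.

The inverse series $\tau(u)$ has non–negative coefficients and continues analytically along $[0,\lambda_*/4)$. By Pringsheim's theorem it converges for $|u|<\lambda_*/4$, and there $|\tau(u)|<\tau_*<1$. At $u=\lambda_*/4$ it has a square–root branch point.

Therefore $\kappa(\lambda)$ is holomorphic in $|\lambda|<\lambda_*$ and changes value after a small turn around $i\lambda_*$. Throughout, $|\kappa|<1$ and $d\Lambda/d\kappa\neq0$. Different values of $\kappa$ give different solutions, because $\kappa/(1+\kappa^2)$ is injective on the unit disc. For the same $\lambda$ they therefore give different values of $y$. ∎

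**Proposition 3.** *(i) Suppose $A=A_\omega(e)\neq0$. Let $\omega'=p'/q'\neq\omega$ tend to $\omega$, with $q'|\omega'-\omega|$ bounded. Then*
$$\frac{\rho(\omega',e)^n}{(\omega'-\omega)^2}\longrightarrow\frac{2n\lambda_*}{|A|}.$$
*(ii) For fixed rational $\omega\neq0,1$, we have $\rho(\omega,e)\to2\lambda_*(\omega-1)^2$ as $e\to0$.*

*Proof.* (i) Put $\delta=2(\omega'-\omega)$. The integer $J=nq'\delta=2np'-mq'$ is nonzero and bounded, so we may assume that it is constant.

The equation is reversible about $t=0$ and $t=\pi q'$, also for complex $\varepsilon$. Hence the odd $p':q'$ orbits are exactly the solutions with
$$X(0)=0,\qquad X(\pi q')=2\pi p'.\tag{6.2}$$
The change of variables of Lemma 6 preserves these conditions, by its symmetry and periodicity. Rescale by
$$\varphi=nX'-mt,\qquad Y'=Y_*+\delta y,\qquad\theta=n\delta t,\qquad\varepsilon=|\delta|^{2/n}z .$$
Then (6.2) becomes $\varphi(0)=0$, $\varphi(\pi J)=\pi J$. From (5.1) we get
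$$\frac{d\varphi}{d\theta}=y+O(|\varepsilon|+|\delta|),\qquad\frac{dy}{d\theta}=-\lambda\sin\varphi+O(|\varepsilon|+|\delta|),\qquad\lambda=\frac{2Az^n}n,$$
uniformly for real $\theta$ and bounded complex $\varphi,y,z$.

By Gronwall's inequality, the holomorphic function $\varphi(\pi J)-\pi J$ of $z$ and of the initial value $y$ converges locally uniformly to $D(2Az^n/n,y)$. By Rouché's theorem, a branch of simple zeros of the limit, over a compact disc or along a path, persists for small $\delta$ as a nearby holomorphic branch.

Let $z_*=(n\lambda_*/2|A|)^{1/n}$ and fix a small $d>0$. By Lemma 7, for small $\delta$ there is an odd periodic orbit depending holomorphically on $z$ for $|z|\leq z_*-d$. By uniqueness, its Taylor series is (3.1) with frequency $\omega'$. So $\rho(\omega',e)\geq(z_*-d)|\delta|^{2/n}$.

For the upper bound, follow the imaginary $\lambda$–axis from $0$ to a point just below $i\lambda_*$, and then turn once around $i\lambda_*$. Lift this path to the disc $|z|<z_*+d$; the turn lifts to a closed loop. For small $\delta$ the orbit continues analytically along the lifted path. By Lemma 7 it is different before and after the loop. This would be impossible if (3.1) converged in the whole disc. So $\rho(\omega',e)\leq(z_*+d)|\delta|^{2/n}$.

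Since $d$ is arbitrary and $\delta^2=4(\omega'-\omega)^2$, part (i) follows.

(ii) Take $\delta=2(\omega-1)$, $\varphi=X-2t$, $\theta=\delta t$ and $J=q\delta$. As $e\to0$, equation (2.1) tends to (6.1) with $\lambda=2\varepsilon/\delta^2$, uniformly for bounded complex $\varphi$ and $\varepsilon$. The same two arguments give $\rho\to\lambda_*\delta^2/2$. ∎

## §7. RESULTS AND CONCLUSIONS

Lemma 1 and Propositions 1–3 prove the following statement.

**Theorem.** *Let $\omega=p/q\neq0$, and write $2\omega=m/n$ in lowest terms. The coefficient $A_\omega(e)$ is nonzero for all $e\in(0,1)$ outside a finite set of transcendental numbers. For every $e$ outside that set:*

*(i) For small $\varepsilon>0$, equation (2.1) has, up to symmetry, exactly two $p:q$ periodic orbits, one elliptic and one hyperbolic.*

*(ii) For $\Omega\neq\omega$ and small $\varepsilon,\eta>0$, equation (2.2) has a $p:q$ periodic orbit if and only if*
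$$\eta\leq\eta_*(\varepsilon)=\frac{|A_\omega(e)|\,\varepsilon^n}{|\Omega-\omega|}\,(1+O(\varepsilon)).$$

*(iii) As $\omega'=p'/q'\neq\omega$ tends to $\omega$ with $q'|\omega'-\omega|$ bounded,*
$$\rho(\omega',e)\sim\Big(\frac{2n\lambda_*}{|A_\omega(e)|}\Big)^{1/n}|\omega'-\omega|^{2/n}.$$

*Moreover $A_\omega(e)=O(e^{|m-2n|})$ as $e\to0$. This order is exact whenever $m-2n\geq-2$, and in particular for all $\omega\geq1$.*

The values $e=0.0549$ and $e=0.2056$ used for the Moon and Mercury are rational, and so is $e=0.001$. At each of them the Theorem applies to every resonance with $p\ne0$, with no condition left to check. By Proposition 2, any finite set of these resonances with $\omega\neq\Omega$ can be made to coexist as attractors of (2.2), by taking first $\varepsilon$ and then $\eta$ small.

The sequences allowed in (iii) include $\omega\pm1/N$, which are the kind sampled by Celletti and Chierchia (1999). Some restriction on the sequence is necessary. Indeed, for algebraic $e$ there is a dip at every nonzero rational, so the infimum of $\rho(\cdot,e)$ on every interval of frequencies is zero.

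In the conservative model there is thus no critical eccentricity below which a resonance is absent. What changes with $e$ is the size of its dip. At height $\varepsilon$, the limiting profile in (iii) has half–width
$$\Big(\frac{|A_\omega(e)|\,\varepsilon^n}{2n\lambda_*}\Big)^{1/2}.$$
Formula (3.3) and the values of $c_l$ give the following leading terms.

| resonance | 1:1 | 3:2 | 1:2 | 2:1 | 5:4 | 7:4 |
|---|---|---|---|---|---|---|
| $n$ | 1 | 1 | 1 | 1 | 2 | 2 |
| $A_\omega(e)\sim$ | $1$ | $\frac72e$ | $-\frac12e$ | $\frac{17}2e^2$ | $28e$ | $\frac{13697}{54}e^3$ |

These sizes agree with the order in which the resonances became visible in the 1999 computations. By Proposition 3(ii), as $e\to0$ the radius at each fixed frequency $\omega\ne0,1$ tends to the parabola $2\lambda_*(\omega-1)^2$, whose only dip is the synchronous one. With friction, (ii) gives a true threshold, which $|A_\omega(e)|$ must exceed for the resonance to exist.

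Some questions are left open. The admissible size of $\varepsilon$ depends on $\omega$ and $e$ and has not been estimated, so we make no claim at the physical oblateness of a given body, nor about capture probabilities. The frequency $\omega=0$ and the exceptional transcendental eccentricities require higher orders. Finally, for $m-2n\leq-3$ the coefficient $A_\omega(e)$ is nonzero for all small $e>0$, but we have not shown that its order in $e$ is exactly $|m-2n|$.

## REFERENCES

Y. André, Séries Gevrey de type arithmétique I, II, Ann. of Math. 151 (2000), 705 and 741.

F. Antognini, Quantitative conditions for the existence of low–order spin–orbit resonances, Note Mat. 34, no. 2 (2014), 7.

F. Antognini, L. Biasco, L. Chierchia, The spin–orbit resonances of the Solar system: a mathematical treatment matching physical data, J. Nonlinear Sci. 24 (2014), 473.

M. Bartuccelli, J. Deane, G. Gentile, Attractiveness of periodic orbits in parametrically forced systems with time–increasing friction, arXiv:1207.4319 (2012).

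A. Berretti, G. Gentile, Scaling properties for the radius of convergence of a Lindstedt series: the standard map, J. Math. Pures Appl. 78 (1999), 159.

A. Berretti, S. Marmi, Scaling near resonances and complex rotation numbers for the standard map, Nonlinearity 7 (1994), 603.

F. Beukers, A refined version of the Siegel–Shidlovskii theorem, Ann. of Math. 163 (2006), 369; arXiv:math/0405549.

L. Biasco, L. Chierchia, Low–order resonances in weakly dissipative spin–orbit models, J. Differential Equations 246 (2009), 4345.

A. Celletti, L. Chierchia, Construction of stable periodic orbits for the spin–orbit problem of celestial mechanics, Regul. Chaotic Dyn. 3, no. 3 (1998), 107.

A. Celletti, L. Chierchia, Birth of resonances in the spin–orbit problem of Celestial Mechanics, arXiv:chao-dyn/9904035 (1999).

K.-T. Chen, Iterated path integrals, Bull. Amer. Math. Soc. 83 (1977), 831.

S. Fischler, T. Rivoal, The ring of values of $E$–functions is not a field, arXiv:2610.16603 (2026).

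G. Gentile, M. Bartuccelli, J. Deane, Bifurcation curves of subharmonic solutions and Melnikov theory under degeneracies, Rev. Math. Phys. 19 (2007), 307.

P. Goldreich, S. Peale, Spin–orbit coupling in the solar system, Astron. J. 71 (1966), 425.

J. M. Greene, I. C. Percival, Hamiltonian maps in the complex plane, Physica D 3 (1981), 530.

L. Lipshitz, D–finite power series, J. Algebra 122 (1989), 353.

M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer (2003).

S. Yu. Sadov, Functions that determine stability of rational rotations of a near symmetric satellite, Math. Comput. Simulation 45 (1998), 465.

C. L. Siegel, Über einige Anwendungen diophantischer Approximationen, Abh. Preuss. Akad. Wiss., Phys.–Math. Kl., no. 1 (1929).

E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press (1927).

X. Xu, W. Si, J. Si, The $p:q$ resonance for dissipative spin–orbit problem in celestial mechanics, Z. Angew. Math. Phys. (2024).
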